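\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\QED}{\ \emph{Q.E.D.}\par\medskip}
\newenvironment{statement}[1]{\head{#1}\itshape}{\par}

\begin{document}

\begin{center}
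{\Large\bf On the duality between the hyperbolic Sutherland and the rational
Ruijsenaars-Schneider models with infinitely many particles}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We remove the assumption of finite particle number from the duality between
the hyperbolic Sutherland and the rational Ruijsenaars-Schneider models.
Posed in Hilbert space, the moment map constraint still admits two global
gauge slices. One consists of all finite and semi-infinite Sutherland states
with finite forces, the other of all non-zero finite positive measures on the
line. The gauge transformation between them is a homeomorphism, and it turns
the Sutherland variables into Darboux coordinates for an explicit quadratic
bracket on measures. We deduce unconditional uniqueness for the semi-infinite
Sutherland dynamics, necessary and sufficient conditions for its local and
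global existence, and global well-posedness of the dual dynamics. For doubly
infinite configurations a linearization of this kind is impossible.
\end{abstract}

\section{Introduction}

The hyperbolic Sutherland model describes particles $q_1>q_2>\cdots$ on the line
that move according to
\be
\ddot q_j=\sum_{k\neq j}\varphi(q_j-q_k),\qquad
\varphi(r):=2\kappa^2\,\frac{\cosh r}{\sinh^3 r},
\label{newton}\ee
where $\kappa>0$ is fixed. For a finite number $n$ of particles, Ruijsenaars
\cite{R} discovered in 1988 that its action-angle variables are the positions
and momenta of the rational Ruijsenaars-Schneider model. Feh\'er and
Klim\v c\'\i k \cite{FK} traced this duality to a symplectic reduction of
$T^*GL(n,\mathbb{C})$ in the spirit of \cite{KKS}. Their theorem is the
starting point of this paper, so we first state it in the form that we need.

The reduced phase space of \cite{FK} is the set of $U(n)$-orbits of triples
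$(X,L,u)$, formed by a positive definite matrix, a Hermitian matrix and a
column vector, subject to the moment map constraint
\be
[L,X]=2\ri\kappa\,(uu^\dagger-X).
\label{comm}\ee
Each orbit contains exactly one triple of the form
\be
X=\diag(e^{2q_j}),\qquad u_j=e^{q_j},\qquad
L_{jj}=p_j,\qquad L_{jk}=\frac{-\ri\kappa}{\sinh(q_j-q_k)}\quad(j\neq k),
\label{S1}\ee
and exactly one of the form
\be
L=\diag(\lambda_j),\quad
u_j=e^{-\theta_j}\prod_{m\neq j}
\Bigl[1+\frac{4\kappa^2}{(\lambda_j-\lambda_m)^2}\Bigr]^{\frac14},\quad
X_{jk}=\frac{2\ri\kappa\,u_ju_k}{2\ri\kappa+\lambda_j-\lambda_k}.
\label{S2}\ee
Here $q$ and $\lambda$ range over the strictly decreasing real $n$-tuples, and
$p,\theta$ over $\bR^n$. The resulting map $(q,p)\mapsto(\lambda,\theta)$ is a
diffeomorphism, and
\be
\sum_j dp_j\wedge dq_j=\sum_j d\theta_j\wedge d\lambda_j,
\quad\hbox{so that}\quad \{q_j,p_k\}=\{\lambda_j,\theta_k\}=\delta_{jk}.
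\label{canon}\ee
These are Theorems 1 and 2 of \cite{FK}, where $(\lambda,\theta)$ is called
$(\hat p,\hat q)$. The Sutherland Hamiltonian is $\frac12\tr L^2$, and the
traces of the powers of $X$ are the Ruijsenaars-Schneider Hamiltonians.

Analogous dualities are now available for trigonometric models \cite{FA}, for
$BC_n$ and van Diejen models \cite{P1,P2,FM} and for models with spin
\cite{Res}; see \cite{H} for a review. As far as we know, all the existing
results on this duality concern finitely many particles. There are real
obstacles to putting $n=\infty$. The Hamiltonian $\frac12\tr L^2$ usually
diverges. The infinite matrix $L$ in (\ref{S1}) need not have eigenvalues, and
we shall see that it need not even have a self-adjoint extension.

We show that the duality nevertheless holds for $n\le\infty$, with no condition
on the momenta, and no condition on the positions $q_1>q_2>\cdots$ other than
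the convergence of the series in (\ref{newton}). The object that survives is
the measure
\be
\rho=\sum_j w_j\,\delta_{\lambda_j},\qquad
w_j:=u_j^2\quad\hbox{with $u_j$ from (\ref{S2})},
\label{atomic}\ee
and in the limit \emph{every} non-zero finite positive measure on $\bR$ occurs,
exactly once.

In Sect.~2 we formulate (\ref{comm}) for unbounded operators and integrate it.
Sect.~3 describes the two gauge slices. Theorem 1 treats the Sutherland slice.
Our main result is Theorem 2, which gives the Ruijsenaars slice, the duality
homeomorphism and its canonicity. Sect.~4 is devoted to the dynamics. There we
find all semi-infinite solutions of (\ref{newton}) (Theorem 3), and determine
their lifespan from the initial positions and momenta up to a universal factor
(Theorem 4). We also solve the dual model, and show that the linearization
cannot be extended to doubly infinite configurations.

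Two other subjects served as guides. One is the semi-infinite Toda lattice,
which Berezanskii \cite{B} solved by means of the spectral measure of a Jacobi
matrix; see \cite{DLT} for the long-time behaviour and \cite{KXZ,Z} for recent
work on unbounded Toda data. Our bracket is a relative of the Atiyah-Hitchin
bracket that appears there \cite{FG,V}. The other is the inverse spectral
theory of Hankel operators. The idea of integrating a rank-one Lyapunov
equation with a semigroup comes from control theory and was used in
\cite{MPT}. Closest in spirit is the work of Pushnitski and Treil \cite{PT},
who obtained a continuous involution of the finite measures on $\bR_+$ from a
rank-one \emph{anticommutator} of two positive operators.

\section{The moment map constraint in Hilbert space}

Scalar products are antilinear in the first argument, and $uu^\dagger$ denotes
the operator $f\mapsto\la u,f\ra u$. We use basic semigroup theory and
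perturbation theory as presented in \cite{EN,Kato}.

Let $\cH\neq\{0\}$ be a complex Hilbert space. Take a bounded, positive,
injective operator $X$, a closed, densely defined, symmetric operator $L$, and
a vector $u\in\cH$. We call $(X,L,u)$ an \emph{admissible triple} if
\be
\la L^*f,Xg\ra-\la Xf,L^*g\ra
=2\ri\kappa\bigl(\la f,u\ra\la u,g\ra-\la f,Xg\ra\bigr)
\qquad\forall f,g\in\Dom L^*.
\label{weak}\ee
Since $L^{**}=L$, this is equivalent to
\be
Xg\in\Dom L\quad\hbox{and}\quad
LXg-XL^*g=2\ri\kappa(uu^\dagger-X)g\qquad\forall g\in\Dom L^*.
\label{strong}\ee
In finite dimension we recover (\ref{comm}). It is essential that $L$ is not
required to be self-adjoint. The constraint itself supplies half of
self-adjointness, and this half suffices.

\begin{statement}{Lemma 1}
If $(X,L,u)$ is admissible, then $\ri L$ generates a strongly continuous
semigroup of isometries $U_s$ $(s\ge0)$, and
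\be
X=2\kappa\int_0^\infty e^{-2\kappa s}\,(U_su)(U_su)^\dagger\,ds.
\label{gram}\ee
In particular, $X$ is of trace class, $\tr X=\|u\|^2$, and the vectors $U_su$
span a dense subspace. Conversely, if $\ri L$ generates a strongly continuous
semigroup of isometries and the $U_su$ span a dense subspace, then (\ref{gram})
defines an admissible triple.
\end{statement}

\head{Proof}
Suppose that $L^*f=2\ri\kappa f$. Then (\ref{weak}) with $g=f$ gives
$-\la f,Xf\ra=|\la u,f\ra|^2$, whence $f=0$. The range of $L+2\ri\kappa$, which
is closed, is therefore all of $\cH$. By the Lumer-Phillips theorem $\ri L$
generates a contraction semigroup $U_s$, and this is isometric because $L$ is
symmetric. The adjoint semigroup has generator $-\ri L^*$. For
$f,g\in\Dom L^*$, we apply (\ref{weak}) to $U_s^*f$ and $U_s^*g$ and find
\be
\frac{d}{ds}\Bigl(e^{-2\kappa s}\la U_s^*f,XU_s^*g\ra\Bigr)
=-2\kappa e^{-2\kappa s}\la f,U_su\ra\la U_su,g\ra.
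\label{ode}\ee
Integration over $[0,\infty)$ yields (\ref{gram}). This formula gives the trace
of $X$, and shows that $\ker X$ is the orthogonal complement of the vectors
$U_su$. Conversely, (\ref{gram}) implies (\ref{ode}), which at $s=0$ is
(\ref{weak}).\QED

It follows that the resolvent exists in the lower half-plane:
\be
R(z):=(L-z)^{-1}=-\ri\int_0^\infty e^{-\ri sz}U_s\,ds,\qquad
\|R(z)\|\le\frac1{|\Im z|}\qquad(\Im z<0).
\label{res}\ee
The next lemma guarantees that every particle has a finite momentum. Its proof
adapts an argument of Krein and Lax on symmetrizable operators \cite{Lax}.

\begin{statement}{Lemma 2}
If $(X,L,u)$ is admissible, then every eigenvector of $X$ belongs to $\Dom L$.
\end{statement}

\head{Proof}
Give $D:=\Dom L$ the graph norm and fix $z$ with $\Im z<0$. By (\ref{strong}),
\[
X|_D=R(z-2\ri\kappa)\bigl(X(L-z)+2\ri\kappa\,uu^\dagger\bigr).
\]
The second factor is compact from $D$ to $\cH$, and the first is bounded from
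$\cH$ to $D$. Hence, for $x>0$, the operator $(x-X)|_D$ is Fredholm of index
zero on $D$. Every non-zero $e\in\ker(x-X)$ defines a continuous functional
$\la e,\cdot\ra$ on $D$, which is non-zero since $D$ is dense, and which
vanishes on $(x-X)D$. Therefore
\[
\dim\ker(x-X)\le\dim\bigl(D/(x-X)D\bigr)=\dim\bigl(D\cap\ker(x-X)\bigr)<\infty,
\]
and so $\ker(x-X)\subset D$.\QED

\section{Reduction by the unitary group}

The reduced phase space is now the set of unitary equivalence classes of
admissible triples. We introduce the two spaces that will serve as its models.

Let $\cP$ be the set of real sequences $(q,p)=(q_j,p_j)_{j\in J}$ such that
\be
q_1>q_2>\cdots\qquad\hbox{and}\qquad\sum_{j\in J}e^{2q_j}<\infty,
\label{P}\ee
where $J=\{1,\dots,n\}$ with $1\le n<\infty$, or $J=\bN$ and $n=\infty$. Put
$x_j:=e^{2q_j}$ for $j\in J$ and $x_j:=0$ for $j>n$. We say that
$(q^\nu,p^\nu)\to(q,p)$ if $x^\nu\to x$ in $\ell^1$ and $p_j^\nu\to p_j$
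whenever $x_j>0$. This is convergence in the metric
$\sum_j(|x_j-x_j'|+|x_j\arctan p_j-x_j'\arctan p_j'|)$. Each state is the limit
of its truncations to the first $N$ particles. From
\be
\varphi(q_j-q_k)=8\kappa^2\,\frac{x_jx_k(x_j+x_k)}{(x_j-x_k)^3}
\label{force}\ee
we see that, for a strictly decreasing sequence, the summability in (\ref{P})
is equivalent to the convergence of the series in (\ref{newton}). We also see
that the force on the $j$-th particle is continuous on the open set
$\{x_j>0\}\subset\cP$.

Let $\cM$ be the set of non-zero finite positive Borel measures on $\bR$, with
the topology of weak convergence against bounded continuous functions. Denote by
$C^1_b$ the space of real $C^1$ functions with finite norm
$\|f\|_\infty+\|f'\|_\infty$, and by $\|\cdot\|_*$ the dual norm. The topology
of $\cM$ is that of the bounded Lipschitz metric $\|\rho-\rho'\|_*$
\cite[Sect.~11.3]{D}. The finitely supported measures are dense in $\cM$.

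\subsection{The Sutherland gauge slice}

For $(q,p)\in\cP$, formula (\ref{S1}) defines a vector $u$ and an operator $X$
in $\ell^2(J)$, whose standard basis we denote by $e_j$. The off-diagonal
entries of the Lax matrix can be written as
\be
L_{jk}=\frac{2\ri\kappa\,u_ju_k}{x_k-x_j},
\label{Ljk}\ee
so its columns are square summable. It thus defines a symmetric operator on the
finitely supported vectors, and we let $L(q,p)$ be the closure of this operator.

\begin{statement}{Theorem 1}
The triple $(X,L(q,p),u)$ is admissible for every $(q,p)\in\cP$. Each admissible
triple is unitarily equivalent to exactly one of these.
\end{statement}

\head{Proof}
Write $L=L(q,p)$ and let $g\in\Dom L^*$, so that $(L^*g)_j=\sum_kL_{jk}g_k$. We
regularize $X$ with the function $\chi_\epsilon(x):=\max(x-\epsilon,0)$,
$\epsilon>0$. The vector $\chi_\epsilon(X)g$ is finitely supported, and
\be
L\chi_\epsilon(X)g=\chi_\epsilon(X)L^*g+K_\epsilon g,
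\label{cut}\ee
where the matrix $K_\epsilon$ has zero diagonal and, by (\ref{Ljk}),
\[
(K_\epsilon)_{jk}=2\ri\kappa\,u_ju_k\,
\frac{\chi_\epsilon(x_k)-\chi_\epsilon(x_j)}{x_k-x_j}\qquad(j\neq k).
\]
The difference quotients lie in $[0,1]$ and tend to $1$ as $\epsilon\to0$. By
dominated convergence, $K_\epsilon\to2\ri\kappa(uu^\dagger-X)$ in the
Hilbert-Schmidt norm. Since $L$ is closed, (\ref{cut}) becomes (\ref{strong}) in
the limit.

Now take any admissible triple $(X,L,u)$. By Lemmas 1 and 2, $X$ has an
orthonormal basis of eigenvectors, which lie in $\Dom L$, and its eigenvalues
are positive and summable. If $f$ and $g$ belong to the same eigenvalue $x$,
then the left-hand side of (\ref{weak}) vanishes, and thus
$x\la f,g\ra=\la f,u\ra\la u,g\ra$. Consequently the eigenvalues are simple. We
order them as $x_1>x_2>\cdots$, and fix the phases of the unit eigenvectors
$e_j$ by $\la e_j,u\ra=\sqrt{x_j}$. The numbers
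\[
q_j:=\tfrac12\log x_j,\qquad p_j:=\la e_j,Le_j\ra
\]
define a point of $\cP$. They are unitary invariants of the triple, which gives
the uniqueness claim. Taking $f=e_j$ and $g=e_k$ in (\ref{weak}) we obtain
(\ref{Ljk}). Hence $L$, written in the basis $e_j$, extends $L(q,p)$. Both
$L+2\ri\kappa$ and $L(q,p)+2\ri\kappa$ are bijective by Lemma 1, so
$L=L(q,p)$.\QED

\subsection{The Ruijsenaars gauge slice}

For $\rho\in\cM$, let $\cH_\rho$ be the closed span in $L^2(\rho)$ of the
functions $e^{\ri s\lambda}$ with $s\ge0$. Multiplication by $e^{\ri s\lambda}$
is a strongly continuous semigroup of isometries of $\cH_\rho$. We denote its
generator by $\ri L_\rho$; on its domain, $L_\rho$ is multiplication by
$\lambda$. The Ruijsenaars-Schneider Lax matrix is replaced by the operator
\be
(X_\rho f)(\lambda):=\int\frac{2\ri\kappa}{2\ri\kappa+\lambda-\mu}\,
f(\mu)\,d\rho(\mu),\qquad f\in\cH_\rho.
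\label{Xrho}\ee

We say that a real function $F$ on an open subset of $\cM$ is \emph{of class
$C^1$} if there is a continuous map $\rho\mapsto\nabla F(\rho)\in C^1_b$ such
that
\be
F(\rho')=F(\rho)+\int\nabla F(\rho)\,d(\rho'-\rho)+o(\|\rho'-\rho\|_*)
\qquad\hbox{as }\rho'\to\rho.
\label{C1}\ee
The choice $\rho'=\rho+\epsilon\delta_\lambda$ shows that the gradient is unique.
For two such functions we put $\{F,G\}(\rho):=B_\rho(\nabla F(\rho),\nabla G(\rho))$,
where
\be
B_\rho(f,g):=\iint\frac{g(\lambda)f(\mu)-f(\lambda)g(\mu)}{\lambda-\mu}\;
\frac{8\kappa^2}{4\kappa^2+(\lambda-\mu)^2}\;d\rho(\lambda)\,d\rho(\mu).
\label{bracket}\ee
The integrand extends continuously to the diagonal and is bounded by a constant
times the product of the $C^1_b$ norms of $f$ and $g$. Hence $\{F,G\}$ is a
continuous function.

\begin{statement}{Theorem 2}
{\rm(a)} The triple $(X_\rho,L_\rho,1)$ is admissible for every $\rho\in\cM$,
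and each admissible triple is unitarily equivalent to exactly one of these.
Consequently, the relation
\be
\la u,(L(q,p)-z)^{-1}u\ra=\int\frac{d\rho(\lambda)}{\lambda-z}
\qquad(\Im z<0),\qquad u_j=e^{q_j},
\label{weyl}\ee
defines a bijection $\cR:\cP\to\cM$, $(q,p)\mapsto\rho$. It maps the
$n$-particle states onto the measures whose support has $n$ points, for each
$n\le\infty$.

\noindent{\rm(b)} The map $\cR$ is a homeomorphism.

\noindent{\rm(c)} Regarded as functions on the open set $\{x_j>0\}\subset\cM$,
the variables $q_j$ and $p_j$ are of class $C^1$. Wherever they are defined,
\be
\{q_j,q_k\}=\{p_j,p_k\}=0,\qquad\{q_j,p_k\}=\delta_{jk}.
\label{darboux}\ee
On measures with $n<\infty$ atoms, (\ref{bracket}) is the canonical bracket of
the variables $(\lambda,\theta)$.
\end{statement}

\head{Proof}
\emph{The cross section.} We have
\[
2\kappa\int_0^\infty e^{-2\kappa s}e^{\ri s(\lambda-\mu)}ds
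=\frac{2\ri\kappa}{2\ri\kappa+\lambda-\mu}.
\]
Thus (\ref{Xrho}) is (\ref{gram}) with $u=1$, and Lemma 1 shows that
$(X_\rho,L_\rho,1)$ is admissible.

Given any admissible triple, set $c(s):=\la u,U_su\ra$ and
$c(-s):=\overline{c(s)}$ for $s\ge0$. Since the $U_s$ are isometries,
$\la U_{s'}u,U_su\ra=c(s-s')$ for all $s,s'\ge0$. Any finite subset of $\bR$ can
be translated into $[0,\infty)$, so $c$ is a continuous positive definite
function. By Bochner's theorem, $c(s)=\int e^{\ri s\lambda}d\rho(\lambda)$ for a
unique $\rho\in\cM$. This measure is a unitary invariant of the triple, and for
$(X_\rho,L_\rho,1)$ it is $\rho$ itself. As the $U_su$ span a dense subspace,
$U_su\mapsto e^{\ri s\lambda}$ extends to a unitary map $\cH\to\cH_\rho$. This
map sends $u$ to $1$ and intertwines the semigroups. It therefore carries $L$ to
$L_\rho$ and, by (\ref{gram}), $X$ to $X_\rho$.

Together with Theorem 1 and (\ref{res}), this gives the bijection (\ref{weyl}).
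Note that
\be
\rho(\bR)=\|u\|^2=\sum_jx_j.
\label{mass}\ee
For finite $n$, the measure $\rho$ is (\ref{atomic}), and these are all the
measures supported on $n$ points. This proves (a).

\smallskip
\emph{Continuity of $\cR$.} Let $(q^\nu,p^\nu)\to(q,p)$, with index sets $J^\nu$
and $J$. View $\ell^2(J^\nu)$ and $\ell^2(J)$ as subspaces of $\ell^2(\bN)$, and
extend $L^\nu:=L(q^\nu,p^\nu)$ by zero on the orthogonal complement. We have
$u^\nu\to u$ in $\ell^2$. For fixed $k\in J$, the denominators
$x^\nu_k-x^\nu_j$ in (\ref{Ljk}) converge uniformly in $j\neq k$, and their
limits are bounded away from zero. Hence $L^\nu f\to Lf$ for every finitely
supported $f\in\ell^2(J)$, and
\[
R^\nu(z)(L-z)f-f=R^\nu(z)(L-L^\nu)f\to0\qquad(\Im z<0).
\]
The vectors $(L-z)f$ are dense in $\ell^2(J)$, and the resolvents are uniformly
bounded. Thus $R^\nu(z)u^\nu\to R(z)u$, and the Cauchy transforms (\ref{weyl})
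converge. The total masses converge as well, by (\ref{mass}). It follows that
$\rho^\nu\to\rho$ weakly.

\smallskip
\emph{The inverse map.} The space $\cH_\rho$ varies with $\rho$, so we first
transfer the eigenvalue problem of $X_\rho$ to a fixed space. Define
\[
a_\lambda(s):=\sqrt{2\kappa}\,e^{-(\kappa+\ri\lambda)s}\in L^2(\bR_+),\qquad
\Pi_\lambda:=a_\lambda a_\lambda^\dagger,\qquad
T_\rho:=\int\Pi_\lambda\,d\rho(\lambda),
\]
and let $V:\cH_\rho\to L^2(\bR_+)$ be given by
\[
(Vf)(s):=\sqrt{2\kappa}\,e^{-\kappa s}\la u,U_s^*f\ra
=\int a_\lambda(s)f(\lambda)\,d\rho(\lambda).
\]
Then $V^*V=X_\rho$ and $VV^*=T_\rho$. The non-zero eigenvalues of $T_\rho$ are
therefore the $x_j$. They are simple, with eigenfunctions $h_j:=Ve_j$, where
$e_j$ now denotes the unit eigenvector of $X_\rho$. By Lemma 2,
$h_j'=-\kappa h_j-\ri VL_\rho e_j$. So $h_j$ belongs to the Sobolev space
$W:=H^1(\bR_+)$, and $\la h_j,\ri h_j'\ra=x_j(p_j-\ri\kappa)$. Since
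$\la h_j,h_j\ra=x_j$, we obtain the inversion formulas
\be
T_\rho h_j=e^{2q_j}h_j,\qquad
p_j=\frac{\Re\la h_j,\ri h_j'\ra}{\la h_j,h_j\ra},
\label{inverse}\ee
in which all scalar products are those of $L^2(\bR_+)$.

To control $p_j$ without any moment condition on $\rho$, we let $T_\rho$ act on
$W$. For each $m\ge0$ and $h\in W$,
\[
\|\partial_\lambda^ma_\lambda\|_W\le C_m(1+|\lambda|),\qquad
|\la\partial_\lambda^ma_\lambda,h\ra|\le\frac{C_m}{1+|\lambda|}\,\|h\|_W,
\]
where the second bound follows from one integration by parts. The two powers of
$1+|\lambda|$ cancel. Hence $\lambda\mapsto\Pi_\lambda$ is a smooth map into the
space $\mathcal B(W)$ of bounded operators on $W$, and it is bounded together
with each of its derivatives. The same is plainly true for the trace norm on
$L^2(\bR_+)$. Testing with continuous linear functionals, we obtain
\be
\|T_\rho-T_{\rho'}\|\le C\,\|\rho-\rho'\|_*
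\label{lip}\ee
in both of these norms. By the min-max principle, every $x_j$ is then continuous
on $\cM$. The sum (\ref{mass}) of these non-negative functions is continuous too,
so $\rho\mapsto x\in\ell^1$ is continuous.

Fix $\rho_0$ with $x_j(\rho_0)>0$. Being a Bochner integral of rank-one
operators, $T_{\rho_0}$ is compact on $W$. The number $x_j(\rho_0)$ is an
eigenvalue on $W$ because $h_j\in W$. It is algebraically simple because
$W\subset L^2(\bR_+)$. By analytic perturbation theory, every $T$ near
$T_{\rho_0}$ in $\mathcal B(W)$ has a unique eigenvalue $x(T)$ near
$x_j(\rho_0)$. This eigenvalue and a suitable eigenvector $h(T)\in W$ depend
holomorphically on $T$. The continuity of $x_j$ gives $x(T_\rho)=x_j(\rho)$ for
$\rho$ near $\rho_0$.

By (\ref{inverse}), each of $q_j$ and $p_j$ is thus locally of the form
$F(\rho)=\Phi(T_\rho)$, where $\Phi$ is a smooth real function on an open subset
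of $\mathcal B(W)$. In view of (\ref{lip}), such a function is of class $C^1$,
with
\[
\nabla F(\rho)(\lambda)=d\Phi(T_\rho)[\Pi_\lambda].
\]
In particular $p_j$ is continuous. This completes (b) and proves the first
claim of (c).

\smallskip
\emph{The brackets.} For finite $n$, equations (\ref{S2}), (\ref{canon}) and
(\ref{atomic}) give $\{\lambda_j,\lambda_k\}=0$,
$\{\lambda_j,w_k\}=-2w_k\delta_{jk}$ and
\[
\{w_j,w_k\}=\frac{-16\kappa^2\,w_jw_k}
{(\lambda_j-\lambda_k)\bigl(4\kappa^2+(\lambda_j-\lambda_k)^2\bigr)}
\qquad(j\neq k).
\]
By (\ref{C1}), a function $F$ of class $C^1$ with gradient $f$ restricts to a
$C^1$ function of $(\lambda,w)$, with $\partial F/\partial w_j=f(\lambda_j)$ and
$\partial F/\partial\lambda_j=w_jf'(\lambda_j)$. If $G$ has gradient $g$, then
the canonical bracket of the two restrictions equals
\[
2\sum_jw_j^2\,(fg'-f'g)(\lambda_j)
+\sum_{j\neq k}f(\lambda_j)g(\lambda_k)\{w_j,w_k\}=B_\rho(f,g).
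\]
Hence (\ref{canon}) implies (\ref{darboux}) at all finitely supported measures.
These are dense, and the brackets in (\ref{darboux}) are continuous on their open
domains. Therefore (\ref{darboux}) holds in general.\QED

\head{Remark 1}
By density, $\cR$ is the only continuous extension of the duality maps of
\cite{R,FK}, and (\ref{bracket}) is the only continuous extension of their
Poisson brackets. For the same reason, the Jacobi identity holds for any three
functions of class $C^1$ whose mutual brackets are again of class $C^1$.

\section{The dual pair of infinite systems}

By a \emph{solution} of (\ref{newton}) on an interval $I$ we mean a sequence of
$C^2$ functions $q_1(t)>q_2(t)>\cdots$ for which the series converges and the
equation holds for each $j$ and each $t\in I$. We put $p_j:=\dot q_j$. No
uniformity in $j$ is required.

\begin{statement}{Theorem 3}
Let $(q,p)\in\cP$ and $\rho=\cR(q,p)$, and let $I\ni0$ be an interval of positive
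length. A solution on $I$ with initial state $(q,p)$ exists if and only if
\be
\int e^{2t\lambda}\,d\rho(\lambda)<\infty\qquad\forall t\in I.
\label{laplace}\ee
It is then unique, and is given by $(q(t),p(t))=\cR^{-1}(e^{2t\lambda}\rho)$.
\end{statement}

\head{Proof}
For finite $n$ the Hamiltonian is $\frac12\sum\lambda_j^2$. By (\ref{canon}), it
generates $\dot\lambda_j=0$, $\dot\theta_j=-\lambda_j$, and this is the claim. Let
$n=\infty$.

Assume (\ref{laplace}). Let $\rho^\nu$ be the image of $\rho|_{[-\nu,\nu]}$ under
$\lambda\mapsto\lfloor\nu\lambda\rfloor/\nu$; it is finitely supported. If
$t_\nu\to t$ in a compact subinterval of $I$, then
$e^{2t_\nu\lambda}\rho^\nu\to e^{2t\lambda}\rho$ by dominated convergence. By
Theorem 2(b), the position, the momentum and the force of the $j$-th particle of
the finite solutions $\cR^{-1}(e^{2t\lambda}\rho^\nu)$ converge, uniformly on
compact subintervals, to those of $\cR^{-1}(e^{2t\lambda}\rho)$. Passing to the
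limit in the integrated equations of motion, we see that the latter is a
solution.

Conversely, consider any solution on $I$. Its states belong to $\cP$, since the
forces converge. Denote their images under $\cR$ by $\rho_t$. The first $N$
particles obey the $N$-particle equations with the additional forces
\[
F_j^N:=\sum_{k>N}\varphi(q_j-q_k)>0\qquad(j\le N).
\]
These are continuous in $t$ by (\ref{newton}), and for fixed $j$ they decrease to
zero as $N\to\infty$. We first prove that
\be
\lim_{N\to\infty}\int_\Delta\sum_{j\le N}x_j^{1/2}F_j^N\,dt=0
\label{flux}\ee
for every compact interval $\Delta$ in the interior of $I$.

For $\alpha>0$ put $M_{\alpha,N}:=\sum_{j\le N}x_j^\alpha$ and
$M_\alpha:=\sup_NM_{\alpha,N}$. Then
\be
\ddot M_{\alpha,N}=4\alpha^2\sum_{j\le N}x_j^\alpha p_j^2
+2\alpha\!\!\sum_{j<k\le N}\!\!(x_j^\alpha-x_k^\alpha)\,\varphi(q_j-q_k)
+2\alpha\sum_{j\le N}x_j^\alpha F_j^N,
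\label{virial}\ee
and every term is non-negative. Thus $M_1$ is finite, convex and lower
semicontinuous, hence continuous on $I$. It follows that $t\mapsto x(t)\in\ell^1$
and $t\mapsto\rho_t$ are continuous on $I$. Moreover, if $\Delta=[t_0,t_1]$ and
$t_-<t_0<t_1<t_+$ with $t_\pm\in I$, then convexity and positivity give
\be
\int_\Delta\ddot M_{\alpha,N}\,dt\le
\frac{M_\alpha(t_-)}{t_0-t_-}+\frac{M_\alpha(t_+)}{t_+-t_1}.
\label{convex}\ee
Take $\alpha=1$ and keep only the terms $k=j+1$ in the double sum of
(\ref{virial}). By (\ref{force}),
\[
\frac{(x_j-x_{j+1})\,\varphi(q_j-q_{j+1})}{2\kappa^2}+(x_j+x_{j+1})
=\frac{(x_j+x_{j+1})^3}{(x_j-x_{j+1})^2}.
\]
The sum $E(t)$ of the right-hand sides over all $j$ is therefore finite for
almost every $t$.

Fix such a time, and suppose that $m+1\ge2$ of the $x_j$ lie in an interval
$(y/2,y]$. Their $m$ consecutive differences add up to less than $y$, so Jensen's
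inequality gives $E\ge y^3\cdot m^3/y^2=ym^3$. The interval thus contains at most
$1+(E/y)^{1/3}$ of the $x_j$. Summing over dyadic intervals, we find that
$M_\alpha(t)<\infty$ for all $\alpha>1/3$. Choosing $t_\pm$ among these times in
(\ref{convex}), we get
\[
\sup_N\int_\Delta\sum_{j\le N}x_j^{2/5}F_j^N\,dt<\infty.
\]
Since $x_j\le M_1/j$, the terms with $j>j_0$ contribute $O(j_0^{-1/10})$ to the
integral in (\ref{flux}), uniformly in $N$. Each of the remaining terms tends to
zero by dominated convergence. This proves (\ref{flux}).

Now let $\rho_t^N$, $u_N$ and $R_N$ be the measure, the vector and the resolvent
that belong to the first $N$ particles. The velocity of this truncated state is
the $N$-particle Hamiltonian vector field plus $\sum_jF_j^N\partial/\partial p_j$.
By (\ref{weyl}) and the finite case of the theorem,
\be
\frac{d}{dt}\int\frac{d\rho_t^N}{\lambda-z}
=\int\frac{2\lambda\,d\rho_t^N}{\lambda-z}
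-\sum_{j\le N}F_j^N\,\la u_N,R_N(z)e_j\ra\la e_j,R_N(z)u_N\ra.
\label{trunc}\ee
Let $\Im z\le-2\kappa$. Then $|\la u_N,R_N(z)e_j\ra|\le\sqrt{M_1}/(2\kappa)$. For
the other factor we apply (\ref{res}), the Cauchy-Schwarz inequality and
(\ref{gram}) to the truncated triple:
\[
|\la e_j,R_N(z)u_N\ra|\le\int_0^\infty e^{-2\kappa s}\,|\la e_j,U_su_N\ra|\,ds
\le\frac{\sqrt{x_j}}{2\kappa}.
\]
We integrate (\ref{trunc}) over $\Delta=[t_0,t_1]$ and let $N\to\infty$. The last
term disappears by (\ref{flux}), while $\rho_t^N\to\rho_t$ with masses bounded by
$M_1$. Hence the real measure
\[
\sigma:=\rho_{t_1}-\rho_{t_0}-2\lambda\int_{t_0}^{t_1}\rho_t\,dt,
\qquad\hbox{for which}\quad\int\frac{d|\sigma|}{1+|\lambda|}<\infty,
\]
has vanishing Cauchy transform for $\Im z\le-2\kappa$. Analytic continuation and
Stieltjes inversion give $\sigma=0$.

For continuous $g$ of compact support, this means that
$\frac{d}{dt}\int g\,d\rho_t=\int2\lambda g\,d\rho_t$. Iterating, we see that the
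$k$-th derivative is $\int(2\lambda)^kg\,d\rho_t$, which grows at most
geometrically in $k$, uniformly on $\Delta$. Taylor's formula now yields
$\rho_{t_1}=e^{2(t_1-t_0)\lambda}\rho_{t_0}$. By continuity this extends to the
endpoints of $I$ that belong to $I$. So $\rho_t=e^{2t\lambda}\rho$ on $I$, and
(\ref{laplace}) holds because $\rho_t$ is finite.\QED

We next translate (\ref{laplace}) into the original variables. For a state with
$n=\infty$, define
\[
b_j:=\Bigl(p_j^2+\frac{\kappa^2}{(q_j-q_{j+1})^2}\Bigr)^{\frac12},\qquad
\gamma:=\limsup_{j\to\infty}\frac{b_j}{|q_j|}\in[0,\infty].
\]
Let $\tau\in[0,\infty]$ be the supremum of the $t\ge0$ for which
$\int\cosh(2t\lambda)\,d\rho<\infty$. By Theorem 3, $(-\tau,\tau)$ is the largest
open interval centred at $0$ on which a solution exists.

\begin{statement}{Theorem 4}
There is a universal constant $c>0$ such that $c/\gamma\le\tau\le1/\gamma$. Thus a
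solution exists on a neighbourhood of $t=0$ if and only if $b_j=O(|q_j|)$, and it
exists for all real $t$ if and only if $b_j=o(|q_j|)$. Moreover, $\rho$ has
compact support if and only if the $b_j$ are bounded.
\end{statement}

\head{Proof}
In the Ruijsenaars gauge the $e_j$ are functions of $\lambda$. Multiplying
(\ref{gram}) by the indicator function of a Borel set and taking the trace in
$L^2(\rho)$, we obtain $\rho=\sum_jx_j|e_j|^2\rho$. The probability measure
$|e_j|^2\rho$ has second moment $\|Le_j\|^2$. From (\ref{S1}) and
$\sinh^{-2}r\ge r^{-2}-1$ we get $\|Le_j\|^2\ge b_j^2-\kappa^2$. If $\rho$ has
compact support, the $b_j$ are therefore bounded. In general, the convexity of
$y\mapsto\cosh(2t\sqrt y)$ gives
\[
e^{2q_j}\cosh\bigl(2t\|Le_j\|\bigr)\le\int\cosh(2t\lambda)\,d\rho.
\]
For $0<t<\tau$ it follows that $tb_j\le|q_j|+O(1)$. Since $q_j\to-\infty$, we
conclude that $\tau\le1/\gamma$.

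For the opposite direction put $r_j:=q_1-q_j$, and suppose that
\be
b_j\le\beta(r_j)\quad\forall j,\qquad\hbox{where}\quad
\beta(r)=\beta_0+\beta_1r,\quad\beta_1\ge0,\quad\beta_0\ge\kappa+\beta_1.
\label{beta}\ee
With $\beta_0$ large enough, this holds for any $\beta_1>\gamma$, and it holds for
$\beta_1=0$ if the $b_j$ are bounded. Write $r=\diag(r_j)$ and
$\|f\|_\eta:=\|e^{\eta r}f\|$. We claim that all finitely supported $f$ satisfy
\be
\|Lf\|_\eta\le C\,\|\beta(r)f\|_\eta\qquad(0\le\eta\le\tfrac12).
\label{weighted}\ee
Here and in the rest of the proof, $C$ and the implied constants are universal.

Split the indices into the blocks $J_m:=\{j\,|\,m\le r_j<m+1\}$, $m\ge0$. By
(\ref{beta}), we have $r_{j+1}-r_j\ge\kappa/\beta(r_j)$ and
$\beta(l)\le(1+|l-m|)\beta(m)$. Hence the points $r_j<m+2$ are separated by at
least $\kappa/(3\beta(m))$, and $|J_m|\le3\beta(m)/\kappa$. The matrix
$e^{\eta r}Le^{-\eta r}$ has diagonal entries $p_j$ and off-diagonal entries
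$\ri\kappa e^{\eta y}/\sinh y$, where $y=r_j-r_k$. Uniformly in $\eta$,
\[
\frac{e^{\eta y}}{\sinh y}=\frac1y+O(1)\quad(|y|\le2),\qquad
\frac{e^{\eta y}}{\sinh y}=O(e^{-|y|/2})\quad(|y|\ge1).
\]
We use the first estimate for the blocks $J_l\times J_m$ with $|l-m|\le1$, and the
second for all others. The term $1/y$ is handled by the Montgomery-Vaughan
inequality \cite{MV}: if real numbers $r_j$ are separated by at least $\delta$,
then the matrix with zero diagonal and entries $1/(r_j-r_k)$ has norm at most
$\pi/\delta$. The $O$-terms are estimated in the Hilbert-Schmidt norm. As a
result, the block $J_l\times J_m$ has norm
\[
O\bigl(\beta(m)\,(1+|l-m|)\,e^{-|l-m|/2}\bigr),
\]
and Young's convolution inequality gives (\ref{weighted}).

The bound (\ref{weighted}) also holds for the Lax matrix $L_N$ of the first $N$
particles. As in Ovsyannikov's method of scales of Banach spaces, we apply it $k$
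times, changing $\eta$ by $1/(2k)$ at each step. Since
$\beta(r)e^{-r/(2k)}\le\beta_0+2k\beta_1$, we obtain
\[
\|L_N^ku_N\|\le C^k(\beta_0+2k\beta_1)^k\,\|u\|_{1/2}.
\]
Here $\|u\|_{1/2}^2=x_1\sum_je^{-r_j}$ is finite, by the bound on $|J_m|$. Summing
the exponential series, we see that
$\int e^{2t\lambda}d\rho^N=\|e^{tL_N}u_N\|^2$ is bounded in $N$ if
$2eC\beta_1|t|<1$. As $\rho^N\to\rho$ weakly, $\int e^{2t\lambda}d\rho$ is then
finite. This proves $\tau\ge1/(2eC\gamma)$. If $\beta_1=0$, then $L$ is bounded by
(\ref{weighted}), and $\rho$ has compact support.\QED

We list further consequences of the duality, and then settle the question of its
range.

\begin{enumerate}

\item \emph{The dual dynamics is globally well posed on all of $\cM$.}
For an integer $k\ge1$, consider the Ruijsenaars-Schneider Hamiltonian
\[
\hat H_k:=\frac1{2k}\tr X_\rho^k=\frac1{2k}\tr T_\rho^k=\frac1{2k}\sum_jx_j^k.
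\]
By (\ref{lip}) it is of class $C^1$, with gradient
$\frac12\la a_\lambda,T_\rho^{k-1}a_\lambda\ra$. Hamilton's equation reads
\be
\frac{d}{dt}\int f\,d\rho_t=B_{\rho_t}\bigl(f,\nabla\hat H_k(\rho_t)\bigr)
\qquad\forall f\in C^1_b.
\label{RS}\ee
For finitely supported measures it is the usual Ruijsenaars-Schneider equation of
motion. For any initial measure $\cR(q,p)$ it has exactly one weakly continuous
solution, namely
\be
\rho_t=\cR\bigl((q_j,\;p_j-te^{2kq_j})_{j\in J}\bigr),\qquad t\in\bR.
\label{RSsol}\ee
Indeed, (\ref{RSsol}) solves (\ref{RS}) for finite $n$, and Theorem 2(b) lets us
pass from the truncations to the limit in the integrated equation. Conversely, a
weakly continuous solution of (\ref{RS}) is locally Lipschitz for $\|\cdot\|_*$.
Then (\ref{C1}) gives $\frac{d}{dt}F(\rho_t)=\{F,\hat H_k\}(\rho_t)$ for every $F$
of class $C^1$. By density, $\{q_j,\hat H_k\}=0$ and $\{p_j,\hat H_k\}=-x_j^k$. The
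continuous function $x_j(\rho_t)$ is thus locally constant where it is positive,
hence constant, and (\ref{RSsol}) follows. By Theorem 2(b), the solution depends
continuously on the initial measure.

\item \emph{Asymptotic velocities.}
If a solution of (\ref{newton}) exists for all $t\ge0$, then
\[
\lim_{t\to\infty}\frac{q_j(t)}t=\Lambda_j:=
\sup\{v\,|\,(v,\infty)\hbox{ contains at least $j$ points of }\supp\rho\},
\]
in analogy with the Toda lattice \cite{DLT}. To see this, recall that $x_j(t)$ is
the $j$-th eigenvalue of $\int e^{2t\lambda}\Pi_\lambda\,d\rho$. For
$v<\Lambda_j$, this operator dominates
$e^{2tv}\int_{(v,\infty)}\Pi_\lambda\,d\rho$, and the last integral has rank at
least $j$. For $v>\Lambda_j$, it is the sum of an operator of rank less than $j$
and one of norm at most $e^{2tv}\rho(\bR)$. The min-max principle gives the claim.

\item \emph{Self-adjointness of the Lax matrix.}
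The operator $L_\rho$ is self-adjoint exactly when the isometries $U_s$ are onto,
that is, when $\cH_\rho=L^2(\rho)$. By Krein's theorem (see \cite{DM}), the
exponentials $e^{\ri s\lambda}$ with $s\ge0$ span $L^2(\rho)$ if and only if the
density $w$ of the absolutely continuous part of $\rho$ satisfies
\be
\int\frac{\log w(\lambda)}{1+\lambda^2}\,d\lambda=-\infty.
\label{krein}\ee
So (\ref{krein}) is necessary and sufficient for the matrix $L$ in (\ref{S1}) to be
essentially self-adjoint. When it fails, exactly one deficiency index vanishes, and
there is no self-adjoint extension in $\ell^2$.

\item \emph{An explicit dual pair of states.} We have
\be
q_j=-\log j,\quad p_j=0\qquad\longleftrightarrow\qquad
d\rho=\frac{\pi\kappa\,d\lambda}{4\lambda^2+9\kappa^2}.
\label{example}\ee
The Fourier transform of this measure is $\frac{\pi^2}6e^{-3\kappa|s|/2}$. The
unitary change of variable $y=e^{-\kappa s}$ turns $T_\rho$ into the operator on
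$L^2(0,1)$ with kernel $\frac{\pi^2}3\min(y,y')^2/\max(y,y')$. This is $\pi^2$
times the Green function of $-d^2/dy^2+2/y^2$ with the boundary condition
$h'(1)+h(1)=0$. The solution that is regular at $0$, for the eigenvalue
$\omega^2$, is $h=\sin(\omega y)/(\omega y)-\cos(\omega y)$, and it satisfies
$h'+h/y=\omega\sin(\omega y)$. Hence $\omega=\pi j$ and $x_j=j^{-2}$. The
eigenfunctions are real, so $p_j=0$ by (\ref{inverse}). All forces in the state
(\ref{example}) are finite. Yet its Lax matrix has no self-adjoint extension, and
by Theorem 3 it cannot be evolved for any time, forward or backward.

\item \emph{The range of the duality cannot be enlarged.}
A configuration with absolutely convergent forces has no finite accumulation
point. Up to the reflection $(q,p)\mapsto(-q,-p)$, it therefore belongs to $\cP$
unless it is unbounded in both directions. In the latter case there is no
injective assignment of measures on $\bR$, scalar or operator valued, to the
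states that turns (\ref{newton}) into $\rho\mapsto e^{2t\lambda}\rho$. This flow
has no non-constant periodic orbits, since $e^{2t\lambda}\rho=\rho$ with $t\neq0$
forces $\rho$ to be concentrated at $0$. On the other hand, the ansatz
$q_j=-j+(-1)^jy(t)$, with $j\in\bZ$ and $|y|<\frac12$, reduces (\ref{newton}) to
\[
\ddot y=-\mathcal V'(y),\qquad
\mathcal V(y):=\frac{\kappa^2}2\sum_{l\ \mathrm{odd}}\frac1{\sinh^2(l+2y)}.
\]
The potential is strictly convex and tends to infinity as $y\to\pm\frac12$. Every
solution other than the equilibrium is thus non-constant and periodic.

\end{enumerate}

In conclusion, the two gauge slices of \cite{FK} are the finite-dimensional parts
of two global cross sections of a single operator constraint. The passage between
these identifies all semi-infinite Sutherland states having finite forces with
the finite measures of infinite support, and it integrates both dual systems.
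We have not determined the best constant $c$ in Theorem 4, nor expressed
(\ref{krein}) directly in terms of positions and momenta. The latter would be a
counterpart of Szeg\H o's theorem for the Sutherland Lax matrix.

\end{document}
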